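\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\newcommand{\bbH}{\mathbb{H}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}
\title[A short proof of Whitney extension in the Heisenberg group]{A Short Proof of the $C^m$ Whitney Extension Theorem for Horizontal Curves in the Heisenberg Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Pinamonti, Speight, and Zimmerman describing which jets on a compact subset of $\bbR$ belong to a $C^m$ horizontal curve in $\bbH^n$. The error in height across each gap of the set is removed by adding one of $m$ fixed loops, suitably rotated and scaled. This reduces the construction to a single quadratic equation in one real variable.
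\end{abstract}

\maketitle

\section{Introduction}\label{introduction}

Whitney's extension theorem \cite{Whi34} tells us when functions $F^0,\dots,F^m$ on a compact set $K\subset\bbR$ are the successive derivatives of one $C^m$ function on the line. Such a list is called a \emph{jet}. The only obstruction is the one coming from Taylor's theorem, and jets which avoid it are called \emph{Whitney fields} (Definition~\ref{jet}). When the extension is required to be a horizontal curve in the Heisenberg group $\bbH^n$, there is a further obstruction, because the height of such a curve is determined by the signed area which its projection sweeps out. Pinamonti, Speight, and Zimmerman \cite{PSZ19} identified this obstruction exactly. The purpose of this paper is to give a short proof of their theorem (Theorem~\ref{iff}). We begin with some background.

For real valued functions defined on subsets of Carnot groups, extension theorems of Whitney type go back to \cite{FSS01,VP06}. For curves taking values in $\bbH^n$, the $C^1$ theorem is due to Zimmerman \cite{Zim18}, and Speight \cite{Spe16} proved a related Lusin approximation theorem. Juillet and Sigalotti \cite{JS17} then characterized the Carnot groups in which $C^1$ extension is always possible. The $C^m$ theorem of \cite{PSZ19} has since been applied to Lusin approximation \cite{CPS19} and to extension without prescribed derivatives \cite{Zim23}; for recent work on the latter problem see also \cite{DIZ26}. It has counterparts for $C^{m,\omega}$ curves \cite{SZ22}, for $C^\infty$ curves \cite{PSZ23}, and in free Carnot groups of step two \cite{Shi23}.

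Fix integers $m,n\geq1$ and a nonempty compact set $K\subset\bbR$. Let $F$ and $G$ be $\bbR^n$-valued jets and $H$ a real valued jet, all of order $m$ on $K$. We abbreviate $F^0,G^0,H^0$ to $F,G,H$, and write $T_aF$ and $T_aG$ for the Taylor polynomials of order $m$ at $a\in K$. Following \cite{PSZ19}, for $a<b$ in $K$ the \emph{area discrepancy} is
\begin{align}\label{Aab}
A(a,b)&:=H(b)-H(a)-2\int_a^b\big((T_aF)'\cdot T_aG-(T_aG)'\cdot T_aF\big)\\
\nonumber&\qquad+2F(a)\cdot(G(b)-T_aG(b))-2G(a)\cdot(F(b)-T_aF(b)),
\end{align}
and the \emph{velocity} is
\begin{equation}\label{Vab}
V(a,b):=(b-a)^{2m}+(b-a)^m\int_a^b\big(|(T_aF)'|+|(T_aG)'|\big).
\end{equation}
A $C^m$ curve $(f,g,h)\colon\bbR\to\bbH^n$ \emph{extends} $(F,G,H)$ if $D^k(f,g,h)=(F^k,G^k,H^k)$ on $K$ for $0\leq k\leq m$.

\begin{theorem}[Pinamonti, Speight, and Zimmerman]\label{iff}
There is a $C^m$ horizontal curve in $\bbH^n$ extending $(F,G,H)$ if and only if the following conditions hold.
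\begin{enumerate}
\item Each of $F$, $G$, and $H$ is a Whitney field of class $C^m$ on $K$.
\item For $1\leq k\leq m$, we have on $K$
\[
H^k=2\sum_{j=0}^{k-1}\binom{k-1}{j}\big(F^{k-j}\cdot G^j-G^{k-j}\cdot F^j\big).
\]
\item The ratio $A(a,b)/V(a,b)$ tends to $0$ as $b-a\searrow0$, uniformly over $a,b\in K$.
\end{enumerate}
\end{theorem}

For $n=1$ this is \cite[Theorem~1.1]{PSZ19}, with the polynomials in condition (2) written out. The version for general $n$ is outlined in \cite[Remark~1.2]{PSZ19}. We treat every $n$ at once. The only result we quote is the classical Whitney extension theorem on the line.

The overall plan is that of \cite{PSZ19}, which has its origins in \cite{Spe16,Zim18}: extend $(F,G)$ by the classical theorem, perturb the extension in each gap of $K$ so that it sweeps out the correct area, and lift. As observed in \cite{PSZ19}, the change in area is the sum of a term linear in the perturbation and a term quadratic in it. The perturbation is built there in three regimes, according to whether $(T_aF)'$ is large, $(T_aG)'$ is large, or both are small. The first two use Markov's inequality to position a bump function, and the third divides into three further cases. The proof in \cite{SZ22} uses the same regimes.

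Our main point is that one perturbation serves in all regimes. We regard $(f,g)$ as a curve in $\bbC^n$ and add to it a small loop, a familiar way of changing the height of a lift. The orientation of the loop fixes the sign of the quadratic term. Rotating the loop leaves that term unchanged, and allows us to give the linear term the same sign. After normalization, the amplitude $\lambda$ of the loop must then solve
\[
4|\mu|\lambda+c\lambda^2=d,\qquad c>0,\quad d\geq0,
\]
where $\mu$ is a moment of the derivative of the curve and $d$ is the missing area. The two terms on the left cannot cancel, and they correspond to the two terms of $V$. To make $|\mu|$ large enough it suffices to take the best of $m$ fixed loops, because all norms on a finite dimensional space are equivalent.

Two other steps also become shorter. An exact identity compares $A$ with the true error in height (Lemma~\ref{compare}). It replaces the left translations and the use of Markov's inequality in \cite[Section~5]{PSZ19}, and it is used in both directions of the proof. Also, we lift once, after all the perturbations have been added, so the lift is automatically $C^m$. This replaces the inductive verification of smoothness in \cite[Proposition~6.8]{PSZ19} by the fact that a function with zero derivative is constant.

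Section~\ref{prelim} fixes notation and introduces the loops. Necessity of the conditions in Theorem~\ref{iff} is proved in Section~\ref{sectionnecessary}, and sufficiency in Section~\ref{sectionsufficient}.

\begin{remark}
Our proof of sufficiency does not use the assumption that $H$ is a Whitney field, so this follows from the other assumptions. This redundancy was anticipated in \cite{PSZ19}. See also \cite[Lemma~3.5]{Zim23}, in whose proof the Whitney property of the vertical jet is derived from the area condition.
\end{remark}

\section{Preliminaries}\label{prelim}

\subsection{The Heisenberg group}

We realize $\bbH^n$ as $\bbR^n\times\bbR^n\times\bbR$ with the product
\[
(x,y,\tau)(x',y',\tau')=(x+x',\,y+y',\,\tau+\tau'+2(y\cdot x'-x\cdot y')).
\]
A $C^1$ curve $(f,g,h)$ is \emph{horizontal} if it is tangent to the span of the left invariant fields $\partial_{x_j}+2y_j\partial_\tau$ and $\partial_{y_j}-2x_j\partial_\tau$, $1\leq j\leq n$. In coordinates this reads
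\begin{equation}\label{horiz}
h'=2(f'\cdot g-g'\cdot f).
\end{equation}

For $u,v\in\bbC^n$, put $\langle u,v\rangle=\sum_j\overline{u_j}\,v_j$ and $\sigma(u,v)=2\operatorname{Im}\langle u,v\rangle$. The form $\sigma$ is real bilinear and antisymmetric, and $|\sigma(u,v)|\leq2|u||v|$. With $z=f+ig$, equation \eqref{horiz} becomes $h'=\sigma(z',z)$. Hence the height gained over $[a,b]$ by a horizontal lift of $z$ is
\[
\cS_a^b(z):=\int_a^b\sigma(z',z).
\]
If $u,p\colon[a,b]\to\bbC^n$ are $C^1$, then $\sigma(p',u)=\sigma(u',p)+\sigma(p,u)'$. When $p(a)=0$, expanding $\cS_a^b(u+p)$ therefore gives
\begin{equation}\label{expand}
\cS_a^b(u+p)-\cS_a^b(u)=2\int_a^b\sigma(u',p)+\cS_a^b(p)+\sigma(p(b),u(b)).
\end{equation}

\subsection{Jets and the classical Whitney extension theorem}

\begin{definition}\label{jet}
A \emph{jet of order $m$} on $K$ is a list $F=(F^k)_{k=0}^m$ of continuous maps from $K$ to a Euclidean space. Its Taylor polynomial at $a\in K$ is $T_aF(t)=\sum_{k=0}^mF^k(a)(t-a)^k/k!$. It is a \emph{Whitney field of class $C^m$} if, for $0\leq k\leq m$,
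\[
F^k(b)-D^k(T_aF)(b)=o(|b-a|^{m-k})
\]
uniformly as $|b-a|\to0$ with $a,b\in K$.
\end{definition}

\begin{theorem}[Whitney \cite{Whi34}]\label{classical}
A jet $F$ of order $m$ on $K$ is a Whitney field of class $C^m$ if and only if some $C^m$ map $f$ on $\bbR$ satisfies $D^kf=F^k$ on $K$ for $0\leq k\leq m$.
\end{theorem}

Let $I=[\min K,\max K]$. For $z\in C^m(\bbR,\bbC^n)$ define
\[
\alpha_z(\ell)=\sup\{|D^mz(s)-D^mz(t)|: s,t\in I,\ |s-t|\leq\ell\},
\]
which tends to $0$ with $\ell$. Suppose $[a,b]\subset I$ has length $\ell$ and $T$ is the Taylor polynomial of $z$ of order $m$ at $a$. Integrating the bound $|D^m(z-T)|\leq\alpha_z(\ell)$ repeatedly from $a$ yields
\begin{equation}\label{taylor}
|z-T|\leq\alpha_z(\ell)\ell^m\quad\text{and}\quad|z'-T'|\leq\alpha_z(\ell)\ell^{m-1}\quad\text{on }[a,b].
\end{equation}

\subsection{An inequality for polynomials}

Fix a $C^\infty$ function $\chi\colon\bbR\to[0,1]$ with nonempty compact support in $(0,1)$. Our loops are
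\[
q_j(t)=\chi(t)\,t^je^{-it},\qquad 0\leq j\leq m-1.
\]
Since $\operatorname{Im}(\overline{q_j'}\,q_j)=\chi^2t^{2j}$, every unit vector $v\in\bbC^n$ satisfies
\begin{equation}\label{looparea}
\cS_0^1(q_jv)=c_j:=2\int_0^1\chi(t)^2t^{2j}\,dt\in(0,2].
\end{equation}

\begin{lemma}\label{norm}
There is a constant $C_0=C_0(m,n)$ such that every $\bbC^n$-valued polynomial $P$ of degree less than $m$ satisfies
\[
\int_0^1|P|\leq C_0\max_{0\leq j\leq m-1}\left|\int_0^1\overline{q_j}\,P\right|.
\]
\end{lemma}

\begin{proof}
The maximum is a seminorm on a finite dimensional space, so it is enough to show that it is a norm. If it vanishes at $P(t)=\sum_{j=0}^{m-1}P_jt^j$, then
\[
0=\operatorname{Re}\sum_{j=0}^{m-1}\left\langle P_j,\int_0^1\overline{q_j}\,P\right\rangle=\int_0^1\chi(t)|P(t)|^2\cos t\,dt.
\]
As $\cos t>0$ on $[0,1]$, this forces $P=0$.
\end{proof}

\section{Necessity of the conditions}\label{sectionnecessary}

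This section proves the forward implication of Theorem~\ref{iff}.

\begin{proposition}\label{nec}
If a $C^m$ horizontal curve extends $(F,G,H)$, then conditions (1), (2), and (3) of Theorem~\ref{iff} hold.
\end{proposition}

We say that $z\in C^m(\bbR,\bbC^n)$ \emph{extends} $F+iG$ if $D^kz=F^k+iG^k$ on $K$ for $0\leq k\leq m$. For such a curve and $a<b$ in $K$, the error in the height of its lift is
\[
E_z(a,b):=H(b)-H(a)-\cS_a^b(z).
\]
The next lemma shows that condition (3) can be tested on any such $z$.

\begin{lemma}\label{compare}
If $z$ extends $F+iG$, then $(A(a,b)-E_z(a,b))/V(a,b)\to0$ as $b-a\searrow0$, uniformly over $a,b\in K$.
\end{lemma}

\begin{proof}
Write $\ell=b-a$, $\alpha=\alpha_z(\ell)$, $T=T_aF+iT_aG$, and $r=z-T$. In this notation \eqref{Aab} is
\[
A(a,b)=H(b)-H(a)-\cS_a^b(T)-\sigma(r(b),T(a)).
\]
Applying \eqref{expand} with $u=T$ and $p=r$, we obtain the identity
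\[
A(a,b)-E_z(a,b)=2\int_a^b\sigma(T',r)+\cS_a^b(r)+\sigma(r(b),T(b)-T(a)).
\]
By \eqref{taylor} and the bound $|T(b)-T(a)|\leq\int_a^b|T'|$, the right side has absolute value at most
\[
6\alpha\ell^m\int_a^b|T'|+2\alpha^2\ell^{2m}\leq(6\alpha+2\alpha^2)V(a,b).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{nec}]
Let $(f,g,h)$ be the curve. Condition (1) is the easy half of Theorem~\ref{classical}, and (2) comes from differentiating \eqref{horiz} $k-1$ times. For $z=f+ig$, horizontality gives $E_z\equiv0$, so (3) follows from Lemma~\ref{compare}.
\end{proof}

\section{Sufficiency of the conditions}\label{sectionsufficient}

We now prove the converse, with no Whitney assumption on $H$.

\begin{theorem}\label{suff}
Suppose $F$ and $G$ are Whitney fields of class $C^m$ on $K$, and conditions (2) and (3) of Theorem~\ref{iff} hold. Then some $C^m$ horizontal curve extends $(F,G,H)$.
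\end{theorem}

We first correct the area on a single interval. The bound on $d$ below has the form of the $\omega$-velocity of \cite{SZ22}, with $\delta$ in place of $\omega(b-a)$.

\begin{lemma}\label{perturb}
There is a constant $C=C(m,n)$ with the following property. Let $\ell=b-a>0$ and $\delta>0$. Suppose $z\in C^1([a,b],\bbC^n)$, a $\bbC^n$-valued polynomial $P$ of degree less than $m$, and $d\in\bbR$ satisfy
\[
|z'-P|\leq\delta\ell^{m-1}\ \text{ on }[a,b],\qquad|d|\leq\delta^2\ell^{2m}+\delta\ell^m\int_a^b|P|.
\]
Then there is $p\in C^\infty(\bbR,\bbC^n)$, with compact support in $(a,b)$, such that
\[
\cS_a^b(z+p)=\cS_a^b(z)+d\qquad\text{and}\qquad|D^kp|\leq C\delta\ell^{m-k}\ \text{ for }0\leq k\leq m.
\]
\end{lemma}

\begin{proof}
Replacing $z$, $P$, and $d$ by
\[
\frac{z(a+\ell t)}{\delta\ell^m},\qquad\frac{P(a+\ell t)}{\delta\ell^{m-1}},\qquad\frac{d}{\delta^2\ell^{2m}},
\]
and rescaling $p$ in the same way as $z$, we may assume $[a,b]=[0,1]$ and $\delta=1$. Complex conjugation reverses the sign of $\cS_0^1$, so we may also assume $d\geq0$.

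Let $j$ attain the maximum in Lemma~\ref{norm}, and put $\mu=\int_0^1\overline{q_j}\,z'\in\bbC^n$. Since $|z'-P|\leq1$ and $|q_j|\leq1$, that maximum is at most $1+|\mu|$. Hence
\begin{equation}\label{dbound}
0\leq d\leq1+\int_0^1|P|\leq(1+C_0)(1+|\mu|).
\end{equation}
Choose a unit vector $v\in\bbC^n$ with $\langle\mu,v\rangle=i|\mu|$, and let $p=\lambda q_jv$ with $\lambda\geq0$. Then $\int_0^1\langle z',p\rangle=\lambda\langle\mu,v\rangle=i\lambda|\mu|$, so \eqref{expand} and \eqref{looparea} give
\[
\cS_0^1(z+p)-\cS_0^1(z)=4|\mu|\lambda+c_j\lambda^2.
\]
Take $\lambda\geq0$ for which the right side equals $d$. If $\lambda\geq1$, then $d\geq c_j\lambda(1+|\mu|)$ because $c_j\leq2$. Comparing with \eqref{dbound} shows that $\lambda\leq\max\{1,(1+C_0)/c_j\}$. As $q_j$ is one of $m$ fixed smooth functions, the bounds on $D^kp$ follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{suff}]
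By Theorem~\ref{classical}, some $z\in C^m(\bbR,\bbC^n)$ extends $F+iG$.

\medskip

\textbf{Correcting the areas.}
Let $(a_\nu,b_\nu)$ be the components of $I\setminus K$, with lengths $\ell_\nu$. Put
\[
\varepsilon_\nu=\frac{|E_z(a_\nu,b_\nu)|}{V(a_\nu,b_\nu)},\qquad\delta_\nu=\ell_\nu+\alpha_z(\ell_\nu)+\sqrt{\varepsilon_\nu}+2\varepsilon_\nu>0.
\]
If there are infinitely many components then $\ell_\nu\to0$, so $\delta_\nu\to0$ by condition (3) and Lemma~\ref{compare}.

We apply Lemma~\ref{perturb} to $z$ on $[a_\nu,b_\nu]$ with
\[
P=(T_{a_\nu}F+iT_{a_\nu}G)',\qquad d=E_z(a_\nu,b_\nu),\qquad\delta=\delta_\nu.
\]
Its first hypothesis is \eqref{taylor}, and its second holds because \eqref{Vab} gives
\[
|d|\leq\varepsilon_\nu\ell_\nu^{2m}+2\varepsilon_\nu\ell_\nu^m\int_{a_\nu}^{b_\nu}|P|.
\]
The resulting maps $p_\nu$ have disjoint supports, and $|D^kp_\nu|\leq C\delta_\nu\ell_\nu^{m-k}$. Thus $\sum_\nu D^kp_\nu$ converges uniformly on $\bbR$ for $0\leq k\leq m$, and each of its terms vanishes on $K$. It follows that
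\[
w:=z+\sum_\nu p_\nu
\]
is $C^m$ and extends $F+iG$. By the choice of $p_\nu$,
\begin{equation}\label{gaps}
E_w(a_\nu,b_\nu)=0\qquad\text{for every }\nu.
\end{equation}

\medskip

\textbf{Lifting.}
Write $w=f+ig$ and $t_0=\min K$, and define
\[
h(t)=H(t_0)+\int_{t_0}^t\sigma(w',w),\qquad t\in\bbR.
\]
The integrand is $C^{m-1}$, so $(f,g,h)$ is a $C^m$ horizontal curve. Differentiating \eqref{horiz} and using condition (2) gives $D^kh=H^k$ on $K$ for $1\leq k\leq m$. It only remains to show that $\Delta:=H-h$ vanishes on $K$.

For $a<b$ in $K$ we have $\Delta(b)-\Delta(a)=E_w(a,b)$. Condition (3) and Lemma~\ref{compare}, now applied to $w$, show that $E_w/V\to0$ uniformly. Also $V(a,b)$ is at most a constant multiple of $b-a$, because the jets are bounded. Therefore
\begin{equation}\label{flat}
\Delta(b)-\Delta(a)=o(b-a)\qquad\text{uniformly over }a<b\text{ in }K.
\end{equation}
By \eqref{gaps}, we may extend $\Delta$ to $I$ by making it constant on each $[a_\nu,b_\nu]$. Let $s<t$ be points of $I$. If $[s,t]$ misses $K$, then $\Delta(s)=\Delta(t)$. Otherwise $\Delta(t)-\Delta(s)=\Delta(b)-\Delta(a)$, where $a$ and $b$ are the first and last points of $K\cap[s,t]$. Since $b-a\leq t-s$, it follows from \eqref{flat} that $\Delta'=0$ at every point of $I$. Hence $\Delta\equiv\Delta(t_0)=0$.
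\end{proof}

Theorem~\ref{iff} now follows from Proposition~\ref{nec} and Theorem~\ref{suff}.

\end{document}
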